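\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}

\title[Moduli of Four Dimensional Lie Algebras]{The Moduli Space of Four
Dimensional Lie Algebras from a Spectrum and Two Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D15, 17B05, 17B56}
\keywords{Lie algebras, moduli space, jump deformations, versal deformations}

\begin{document}

\begin{abstract}
Fialowski and Penkava showed that the nonabelian four dimensional complex Lie
algebras form three projective orbifolds and six further points, and they found
all deformations between these pieces. We give a short proof by linear algebra.
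Apart from two rigid algebras, every algebra is determined by a spectrum and two
ranks, and comparing these invariants gives all of its deformations.
\end{abstract}

\maketitle

\section{Introduction}

Lie algebras of dimension four have been classified many times. It takes more
work to say how the isomorphism classes fit together. Burde and Steinhoff
\cite{bs}, and later Nesterenko and Popovych \cite{np}, found the orbit closures
by starting from a classification, excluding degenerations with a collection of
invariants, and constructing the remaining ones individually. Agaoka \cite{aga}
used the covariants of degree at most three in the 24 structure constants.
Fialowski and Penkava \cite{fp} went through nineteen cohomological cases,
constructing miniversal deformations and identifying their fibres with the help
of a computer.

The outcome of \cite{fp} is the following picture, and our purpose is to give a
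simpler proof of it. Besides the abelian algebra, the moduli space of Lie
algebras on $\C^4$ consists of three families, parameterized by
$\PP^2/\Sigma_3$, $\PP^1$ and $\PP^1/\Sigma_2$, and six points. These pieces are
joined by an explicit list of jump deformations. An algebra deforms along a
family exactly at those members of the family which it equals or jumps to. The
precise statement is the Theorem in Section~\ref{s:moduli}, which determines the
whole topology of the moduli space.

We encode an algebra by two $3\times3$ matrices, a symmetric matrix $S$ and a
derivation $D$. With two exceptions, the algebra is determined by the spectrum of
$D$ up to scale, the rank of $S$, and the least rank of $(S\mid D-\kappa I)$ for
$\kappa\in\C$. In a limit the ranks can only drop, and the spectrum either
converges or vanishes. Every change allowed by this rule is obtained by setting
entries of one normal form equal to zero. These two observations replace the case
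by case study. The proof needs no earlier classification, no computation of
cohomology or obstructions, and no computer. In particular, we neither use nor
reproduce the cohomology table and the individual power series that serve as the
tools of \cite{fp}.

Several ingredients are known. The symmetric matrix of a three dimensional
unimodular algebra is classical \cite{mil}. Classifying by a unimodular ideal is
the method of \cite{mac} and \cite{abdo}, and Section~\ref{s:ext} is a matrix
version of the argument in \cite{abdo}. Compactness of flag varieties is used to
study closures in \cite{go,bas,man}. Ratios of eigenvalues of $\ad x$ underlie
invariants in \cite{bs,aga}, and the closed conditions we use for the two rigid
algebras appear in \cite{mss}. The case $S=0$ is the theory of matrices up to
similarity and scale, as in \cite{fp2}. What we add is a rank invariant that
treats abelian and Heisenberg ideals together, and a single limit argument that
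handles both jumps and deformations along families.

Section~\ref{s:prelim} translates miniversal deformations into topology.
Sections~\ref{s:ideal}--\ref{s:inv} classify the algebras, Section~\ref{s:def}
finds their deformations, and Section~\ref{s:moduli} assembles the moduli space.
Section~\ref{s:base}, which the proof does not need, gives equations for
miniversal bases.

\section{Preliminaries}\label{s:prelim}

Let $V=\C^4$, let $X\subset L_2=\operatorname{Hom}(\bigwedge^2V,V)$ be the set of
Lie brackets, and let $G=\GL(V)$. The moduli space is $\M=X/G$, with the quotient
of the usual topology. We use the same letter for a bracket and its class. The
projection $X\to\M$ is open. Hence $\M$ is first countable, and a sequence of
classes converges to $d$ exactly when suitable representatives converge to $d$
in $X$. Limits in $\M$ need not be unique.

This topology records the fibres of the miniversal deformations. To see this,
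recall the standard slice construction (cf.\ \cite{nr}). The tangent space to the
orbit of $d$ is the space of 2-coboundaries. Let $N$ be a complement to it in
$L_2$. The action map $G\times(d+N)\to L_2$ is a submersion at $(1,d)$, so any
analytic or formal family of brackets through $d$ can be carried into $d+N$ by a
change of basis depending on the parameters. The Jacobi equations on $d+N$ define
a germ with tangent space $H^2(d)$, which is therefore the base of a miniversal
deformation. By the same submersion, \emph{the sets of classes occurring over
small neighborhoods of the base point form a neighborhood basis of $d$ in $\M$.}

Write $d\preceq d'$ if $d$ lies in the closure of the orbit of $d'$, that is, if
every open subset of $\M$ containing $d$ contains $d'$. This relation is
transitive. We say that $d$ \emph{jumps} to $d'\not\cong d$ if there is a
holomorphic arc $d_t$ in $X$ with $d_0=d$ and $d_t\cong d'$ for $t\neq0$. We use
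the curve selection lemma: if $Y$ is a constructible subset of a complex variety
and $y\in\overline Y$, there is a holomorphic arc $y_t$ with $y_0=y$ and
$y_t\in Y$ for $t\ne0$. Orbits are constructible, so $d$ jumps to $d'$ exactly
when $d\preceq d'$ and $d\not\cong d'$.

\section{Existence of a Unimodular Ideal}\label{s:ideal}

Fix a Lie bracket on $V$. The linear form $\tau(x)=\tr\ad x$ vanishes on $[V,V]$.
We claim that there is a hyperplane $U$ with
\[
[V,V]\subset U\subset\ker\tau .
\]
If $\tau\ne0$, take its kernel. If $\tau=0$, we need the well known fact that
$[V,V]\neq V$, which can be seen as follows. Let $\partial$ be the
Chevalley--Eilenberg differential on $\bigwedge V^*$, and $\Omega$ a volume form.
Every 3-form is some $\iota_x\Omega$, and
$\partial\iota_x\Omega=\pm\tau(x)\Omega=0$. Therefore
$\partial\xi\wedge\partial\eta=\partial(\xi\wedge\partial\eta)=0$ for
$\xi,\eta\in V^*$. So $\partial V^*$ is isotropic for the nondegenerate wedge
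pairing on the six dimensional space $\bigwedge^2V^*$, and
$\dim[V,V]=\dim\partial V^*\le3$.

Choose the basis so that $U=\langle e_1,e_2,e_3\rangle=\C^3$. From now on $U$
denotes this fixed subspace. There are unique $3\times 3$ matrices $S$ and $D$
with
\[
[u,v]=S(u\times v),\qquad [u,e_4]=Du\qquad(u,v\in U).
\]
The maps $v\mapsto u\times v$ are exactly the skew matrices. Thus $\tau|_U=0$
says that $\tr SK=0$ for all skew $K$, which means that $S$ is symmetric. The
Jacobi identity on $U$ reads $S\sum_i e_i\times Se_i=0$, and holds for every
symmetric $S$. The rest of the Jacobi identity says that $D$ is a derivation of
$U$. Since $Du\times v+u\times Dv=((\tr D)I-D^T)(u\times v)$, this is the
equation
\begin{equation}\label{jac}
DS+SD^T=(\tr D)\,S .
\end{equation}

A \emph{pair} will mean a solution $(S,D)$ of \eqref{jac} with $S$ symmetric,
viewed as a bracket. Pairs form a closed subset of $X$ which meets every orbit.
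The derived algebra of a pair is the column space of the $3\times6$ matrix
$(S\mid D)$.

An element $g\in\GL(U)$ sends $(S,D)$ to $(gSg^T/\det g,\;gDg^{-1})$, so a scalar
$g$ rescales $S$ alone. Rescaling $e_4$ rescales $D$ alone. Replacing $e_4$ by
$e_4+w$, with $w\in U$, adds $SK$ to $D$, where $Ku=u\times w$. So the changes of
basis preserving $U$ act by
\begin{equation}\label{move}
(S,D)\longmapsto\bigl(\alpha\,gSg^T,\ \beta\,g(D+SK)g^{-1}\bigr),
\end{equation}
with arbitrary $\alpha,\beta\in\C^*$, $g\in\GL(U)$ and skew $K$. We call these
transformations \emph{moves}.

\section{Extensions of $\C$ by a Unimodular Ideal}\label{s:ext}

A move brings $S$ to one of $I$, $\diag(1,1,0)$, $\diag(1,0,0)$ and $0$. We solve
\eqref{jac} in each case, naming the algebras as in \cite{fp}. The last two cases
lead to the pairs $E(\lambda,\mu,\nu;a,b,c)$ given by
\[
S=\begin{bmatrix}c&0&0\\0&0&0\\0&0&0\end{bmatrix},\qquad
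D=\begin{bmatrix}\lambda&a&0\\0&\mu&b\\0&0&\nu\end{bmatrix},\qquad
c(\lambda-\mu-\nu)=0 .
\]

\subsection{The simple ideal}
For $S=I$, equation \eqref{jac} is $D+D^T=(\tr D)I$. Taking traces gives
$\tr D=0$. So $D$ is skew, and the move with $K=-D$ removes it. We obtain the
single algebra $d_3=(I,0)=\mathfrak{sl}_2\oplus\C$.

\subsection{The solvable ideal with $S$ of rank two}\label{ss:two}
Let $S=\diag(1,1,0)$ and
$D=\left[\begin{smallmatrix}C&v\\w^T&z\end{smallmatrix}\right]$, with $C$ of size
$2\times2$. Equation \eqref{jac} says that $w=0$ and $C+C^T=(\tr D)I$. Taking
traces gives $z=0$. Adding $SK$ removes $v$ and the skew part of $C$, and leaves
$D=\frac12(\tr D)S$.

If $\tr D\neq0$, we rescale to get $d_2^\sharp=(S,S)$. Here $e_3$ and $e_4$
commute, and their actions on the abelian ideal $\langle e_1,e_2\rangle$ span the
diagonal matrices in the basis $e_1\pm ie_2$. So
$d_2^\sharp=\mathfrak r_2\oplus\mathfrak r_2$, where $\mathfrak r_2$ is the
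nonabelian algebra of dimension two. If $\tr D=0$, then
$\langle e_1,e_2,e_4\rangle$ is an abelian ideal, and the algebra is covered by
\S\ref{ss:zero}.

\subsection{The Heisenberg ideal}\label{ss:one}
For $S=\diag(1,0,0)$, equation \eqref{jac} says that $De_1=\frac12(\tr D)e_1$,
that is,
\begin{equation}\label{heis}
D=\begin{bmatrix}\tr C&*\\0&C\end{bmatrix}
\end{equation}
with $C$ of size $2\times2$. Adding $SK$ changes the block $*$ arbitrarily and
changes nothing else. Moves also let us conjugate and rescale $C$.

If $C$ is nilpotent, we may assume that $*=0$ and $C$ is strictly upper
triangular. Then $\langle e_1,e_2,e_4\rangle$ is again an abelian ideal.
Otherwise, either $C$ is a nonzero scalar, or it is similar to
$\left[\begin{smallmatrix}\lambda&1\\0&\mu\end{smallmatrix}\right]$ with its
eigenvalues in either order. This gives
\[
d_1^\sharp=E(2,1,1;0,0,1),\qquad
d_1(\lambda:\mu)=E(\lambda+\mu,\lambda,\mu;0,1,1),
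\]
where $(\lambda:\mu)\in\PP^1/\Sigma_2$.

\subsection{The abelian ideal}\label{ss:zero}
For $S=0$, the matrix $D$ is arbitrary, and moves conjugate and rescale it. Let
$r\le2$ be the least rank of $D-\kappa I$ for $\kappa\in\C$.

If $r=2$, each eigenvalue has one Jordan block, so the eigenvalues determine $D$
up to similarity. We get $E(\lambda,\mu,\nu;1,1,0)$, with the eigenvalues in any
order. If $r=1$, we get $E(\lambda,\lambda,\mu;0,1,0)$, because a matrix of rank
one is determined up to similarity by its trace. If $r=0$, then $D$ is scalar.
When $D$ is not nilpotent, these three cases are
\[
d_3(\lambda:\mu:\nu),\qquad d_3(\lambda:\mu),\qquad d_3^*,
\]
with $(\lambda:\mu:\nu)\in\PP^2/\Sigma_3$ and $(\lambda:\mu)\in\PP^1$. When $D$
is nilpotent, they are $d_2^*$, $d_1$ and the abelian algebra $0$.

\section{Invariants and Comparison with Earlier Lists}\label{s:inv}

Consider a pair with $\rk S\le1$. Its \emph{spectrum} $\sigma$ is the triple of
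eigenvalues of $D$, taken as a point of $\PP^2/\Sigma_3$. If $D$ is nilpotent, we
put $\sigma=0$. Its two \emph{ranks} are
\[
s=\rk S,\qquad r=\min_{\kappa\in\C}\rk(S\mid D-\kappa I).
\]
All three are unchanged by moves. Only the addition of $SK$ needs comment. It
preserves the column space of $(S\mid D-\kappa I)$, and it preserves the
eigenvalues by \eqref{heis}. In the Heisenberg case,
$r=1+\min_\kappa\rk(C-\kappa I)$.

Table~\ref{t:list} collects the algebras of \S\ref{ss:one} and \S\ref{ss:zero}.
Its last column gives the names in \cite{aga}, following the dictionary in
\cite{fp}. There $d_3=\mathbf L_6$ and $d_2^\sharp=\mathbf L_9$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{llclccl}
Type&Normal form&Parameters&$\sigma$&$s$&$r$&\cite{aga}\\
\hline
$d_1(\lambda:\mu)$&$E(\lambda+\mu,\lambda,\mu;0,1,1)$&$\PP^1/\Sigma_2$
  &$(\lambda:\mu:\lambda+\mu)$&1&2&$\mathbf L_8$\\
$d_1^\sharp$&$E(2,1,1;0,0,1)$&point&$(1:1:2)$&1&1&$\mathbf L_5$\\
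\hline
$d_3(\lambda:\mu:\nu)$&$E(\lambda,\mu,\nu;1,1,0)$&$\PP^2/\Sigma_3$
  &$(\lambda:\mu:\nu)$&0&2&$\mathbf L_7$\\
$d_3(\lambda:\mu)$&$E(\lambda,\lambda,\mu;0,1,0)$&$\PP^1$
  &$(\lambda:\lambda:\mu)$&0&1&$\mathbf L_4$\\
$d_3^*$&$E(1,1,1;0,0,0)$&point&$(1:1:1)$&0&0&$\mathbf L_3$\\
\hline
$d_2^*$&$E(0,0,0;1,1,0)$&point&$0$&0&2&$\mathbf L_2$\\
$d_1$&$E(0,0,0;0,1,0)$&point&$0$&0&1&$\mathbf L_1$\\
$0$&$E(0,0,0;0,0,0)$&point&$0$&0&0&\\
\hline
\end{tabular}
\medskip
\caption{The Algebras other than $d_3$ and $d_2^\sharp$}\label{t:list}
\end{table}

\begin{lemma}\label{l:class}
Every class in $\M$ is exactly one of $d_3$, $d_2^\sharp$ and the entries of
Table~\ref{t:list}, with a unique value of the parameter. A pair with
$\rk S\le1$ is isomorphic to an entry with the same $\sigma$ and $r$, and with
$s\le\rk S$.
\end{lemma}

\begin{proof}
The list is complete by Section~\ref{s:ext}. Take a pair with $\rk S\le1$. For
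$w\in U$, the operator $\ad(w+te_4)$ maps $V$ into $U$ and acts on $U$ as
$-(tD+SK)$, which has the eigenvalues of $-tD$ by \eqref{heis}. So the set of
$x$ with $\ad x$ nilpotent is $U$ if $\sigma\ne0$, and is $V$ if $\sigma=0$. For
$d_2^\sharp$ this set is a plane, and for $d_3$ it is not a subspace. This
separates these four kinds of algebra.

If $\sigma\neq0$, an isomorphism with another such pair must preserve $U$. It is
therefore a move, and preserves $\sigma$, $s$ and $r$. If $\sigma=0$, then
$r=\rk(S\mid D)=\dim[V,V]$ is an isomorphism invariant, and the entry in the
table has $s=0$.

Thus different rows are not isomorphic. Within a family, $\sigma$ determines the
parameter. For $d_3(\lambda:\mu)$, the repeated eigenvalue is $\lambda$. For
$d_1(\lambda:\mu)$, deleting one eigenvalue equal to half the trace leaves
$\lambda$ and $\mu$.
\end{proof}

For a class $d$ in the table, $\sigma(d)$, $s(d)$ and $r(d)$ will denote the
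listed values. Together they determine $d$. The eight rows, $d_3$ and
$d_2^\sharp$ are the ten \emph{strata} of $\M$. Each stratum $F$ has a compact
parameter space $P_F$. The map $p\mapsto F(p)$ from $P_F$ to $\M$ is continuous,
because the normal forms depend continuously on $\lambda,\mu,\nu$.

\section{Deformations of the Algebras}\label{s:def}

\subsection{The algebras in the table}
For entries $d$ and $d'$ of Table~\ref{t:list}, consider the condition
\begin{equation}\label{order}
\sigma(d)\in\{\sigma(d'),0\},\qquad s(d)\le s(d'),\qquad r(d)\le r(d').
\end{equation}

\begin{lemma}\label{l:nec}
Let $F$ be a row of Table~\ref{t:list}. Suppose that $p_n\to p$ in $P_F$ and
$F(p_n)\to d$ in $\M$. Then $d$ is in the table, and \eqref{order} holds with
$d'=F(p)$.
\end{lemma}

\begin{proof}
Represent $F(p_n)$ by a normal form, and choose $g_n\in G$ with
$g_nF(p_n)\to d$ in $X$. Choose unitary $k_n$ with $k_ng_nU=U$. Since the unitary
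group is compact, we may pass to a subsequence with $k_n\to k$. Each bracket
$k_ng_nF(p_n)$ is a pair $(S_n,D_n)$ obtained from $F(p_n)$ by a move. These
pairs converge to $kd$, which is therefore a pair $(S,D)$.

Rank cannot increase in a limit, so $\rk S\le s(d')\le1$. Choose $\kappa_n$ with
$\rk(S_n\mid D_n-\kappa_nI)=r(d')$. This rank is less than 3, so $\kappa_n$ is an
eigenvalue of $D_n$. Hence the $\kappa_n$ are bounded, and any limit point
$\kappa$ satisfies $\rk(S\mid D-\kappa I)\le r(d')$. Finally, the eigenvalues of
$D_n$ converge to those of $D$. So either $D$ is nilpotent, or its spectrum is
$\lim\sigma(F(p_n))=\sigma(d')$. Now apply the second assertion of
Lemma~\ref{l:class} to $(S,D)$.
\end{proof}

\begin{lemma}\label{l:suf}
If entries $d$ and $d'$ satisfy \eqref{order}, then $d\preceq d'$.
\end{lemma}

\begin{proof}
In $E(\lambda,\mu,\nu;a,b,c)$, the moves with $K=0$ and $g$ diagonal rescale the
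four items $(\lambda,\mu,\nu)$, $a$, $b$, $c$ independently. Setting any of them
to zero therefore gives a point of the orbit closure. We use this to make $s$,
then $\sigma$, then $r$ agree with those of $d$, each time replacing $d'$ by the
result.

If $s(d)<s(d')$, set $c=0$ in
$d_1(\lambda:\mu)\cong E(\lambda+\mu,\lambda,\mu;1,1,1)$ or in
$d_1^\sharp=E(2,1,1;0,0,1)$. This keeps $\sigma$ and $r$.

If now $\sigma(d)\ne\sigma(d')$, then $\sigma(d)=0$ and $s(d')=s(d)=0$. Set the
diagonal of $D$ to zero in the normal form of $d'$. This keeps $s$ and $r$.

Suppose finally that only $r$ differs, so that $r(d)\le1$. If $s=1$, then
$d=d_1^\sharp$ and $d'=d_1(1:1)$, and we set $b=0$. If $s=0$, the common spectrum
is represented by a triple $(\lambda,\lambda,\mu)$, possibly zero, and we use
\[
E(\lambda,\lambda,\mu;1,1,0)\succeq E(\lambda,\lambda,\mu;0,1,0)
\succeq E(\lambda,\lambda,\mu;0,0,0).
\]
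The first two have $r=2$ and $r=1$. The third is needed only if $r(d)=0$. In that
case $\lambda=\mu$, and the third is $d$.
\end{proof}

Applying Lemma~\ref{l:nec} to constant sequences, we conclude: \emph{for $d'$ in
the table, $d\preceq d'$ exactly when $d$ is in the table and \eqref{order}
holds.} Two choices of $d'$ remain.

\subsection{Jumps to $d_3$}\label{ss:d3}
The algebras which jump to $d_3$ are the entries with $\sigma=0$ or
$\sigma=(1:-1:0)$.

Indeed, in $d_3$ every $\ad x$ has eigenvalues of the form $0,0,\kappa,-\kappa$.
This is a closed condition on the bracket. Applied to $x=e_4$, it excludes
$d_2^\sharp$ and every other spectrum. Conversely, the pair
\[
S=\begin{bmatrix}1&0&0\\0&0&t\\0&t&0\end{bmatrix},\qquad D=\diag(0,1,-1)
\]
is $d_3$ for $t\neq0$ and $d_1(1:-1)$ for $t=0$. By Lemma~\ref{l:suf}, all the
entries in question are $\preceq d_1(1:-1)$.

\subsection{Jumps to $d_2^\sharp$}\label{ss:d2}
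The algebras which jump to $d_2^\sharp$ are $d_1(1:0)$ and the entries with $s=0$
and $\det D=0$.

Indeed, $d_2^\sharp$ satisfies the closed condition $\dim[V,V]\le2$. This
dimension is 3 for $d_3$, is $1+\rk C$ when $s=1$, and is $\rk D$ when $s=0$, so
all other algebras are excluded. Conversely, take
$\lambda\mu(\lambda^2-\mu^2)\neq0$ and consider the pairs
\[
\bigl(\diag(1,t,0),\ \diag(1,1,0)\bigr),\qquad
\left(\begin{bmatrix}0&t&0\\t&0&0\\0&0&0\end{bmatrix},\ \diag(\lambda,\mu,0)\right).
\]
For $t\ne0$ both are $d_2^\sharp$, by \S\ref{ss:two}. For $t=0$ they are
$d_1(1:0)$ and $d_3(\lambda:\mu:0)$. By continuity,
$d_3(\lambda:\mu:0)\preceq d_2^\sharp$ for all $(\lambda:\mu)$. By
Lemma~\ref{l:suf}, every entry with $s=0$ and $\det D=0$ is $\preceq$ some
$d_3(\lambda:\mu:0)$.

\section{Assembly of the Moduli Space}\label{s:moduli}

We say that $d$ \emph{deforms along} a family $F$ \emph{at} $p$ if there is a
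holomorphic arc $(d_t,p_t)$ in $X\times P_F$, starting at $(d,p)$, with
$d_t\cong F(p_t)$ and $p_t\ne p$ for $t\neq0$. We can now state the description
of Fialowski and Penkava in full.

\begin{theorem}
Let $\M$ be the moduli space of Lie algebra structures on $\C^4$.
\begin{enumerate}
\item $\M$ is the disjoint union of the abelian algebra, the six points $d_1$,
$d_1^\sharp$, $d_2^*$, $d_2^\sharp$, $d_3$, $d_3^*$, and the families
$d_3(\lambda:\mu:\nu)$, $d_3(\lambda:\mu)$, $d_1(\lambda:\mu)$. The parameters
identify these families homeomorphically with $\PP^2/\Sigma_3$, $\PP^1$ and
$\PP^1/\Sigma_2$.
\item The jump deformations are exactly those in Table~\ref{t:jump}.
\item An algebra deforms along a family $F$ at $p$ if and only if it is $F(p)$ or
jumps to $F(p)$.
\item There is no other gluing. A subset of $\M$ is open if and only if it meets
each family in a relatively open set and contains all algebras to which its
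points jump. In particular, $d_3$ and $d_2^\sharp$ are rigid.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ll}
Algebra&Jumps to\\
\hline
$0$&every other algebra\\
$d_1$&every other algebra except $0$ and $d_3^*$\\
$d_2^*$&every $d_3(\lambda:\mu:\nu)$, every $d_1(\lambda:\mu)$, $d_2^\sharp$, $d_3$\\
$d_3^*$&$d_3(1:1)$, $d_3(1:1:1)$\\
\hline
$d_3(\lambda:\mu)$&$d_3(\lambda:\lambda:\mu)$\\
$d_3(1:2)$&$d_1^\sharp$, $d_1(1:1)$\\
$d_3(1:0)$&$d_1(1:0)$, $d_2^\sharp$\\
$d_3(0:1)$&$d_2^\sharp$\\
\hline
$d_3(\lambda:\mu:\lambda+\mu)$&$d_1(\lambda:\mu)$\\
$d_3(\lambda:\mu:0)$&$d_2^\sharp$\\
$d_3(1:-1:0)$&$d_3$\\
\hline
$d_1^\sharp$&$d_1(1:1)$\\
$d_1(1:0)$&$d_2^\sharp$\\
$d_1(1:-1)$&$d_3$\\
\hline
\end{tabular}
\medskip
\caption{The Jump Deformations. An algebra has the jumps of every line that it
matches.}\label{t:jump}
\end{table}

\begin{proof}
Table~\ref{t:jump} is condition \eqref{order} written out, together with
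\S\ref{ss:d3} and \S\ref{ss:d2}. To write it out, note that
$(\lambda:\lambda:\mu)$ has one coordinate equal to the sum of the other two
exactly when $\mu=2\lambda$ or $\mu=0$. This proves (2).

For the other parts, let $F$ be any stratum and let $p_n\to p$ in $P_F$. Then
\begin{equation}\label{lim}
F(p_n)\to d\ \text{ in }\M\quad\Longleftrightarrow\quad d\preceq F(p).
\end{equation}
The implication to the left holds because $F(p_n)\to F(p)$. The implication to
the right is Lemmas~\ref{l:nec} and~\ref{l:suf} when $F$ is a row of
Table~\ref{t:list}, and is the definition of $\preceq$ when $F$ is $d_3$ or
$d_2^\sharp$.

The decomposition in (1) is Lemma~\ref{l:class}, and each parameterization is a
continuous bijection. Suppose that $F(p_n)\to F(q)$ in a family $F$. By
\eqref{lim}, every limit point $p$ of $(p_n)$ satisfies $F(q)\preceq F(p)$. The
two spectra then agree, so $p=q$. Since $P_F$ is compact, $p_n\to q$. Thus the
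inverse is continuous.

Part (3) follows from \eqref{lim} and curve selection, applied at $(d,p)$ to the
constructible set $\{(d',q): d'\cong F(q),\ q\ne p\}$.

In (4), open sets clearly have the two properties. Let $O$ have them, and suppose
that a sequence outside $O$ converges to some $d\in O$. There are finitely many
strata, all compact, so a subsequence has the form $F(p_n)$ with $p_n\to p$. By
\eqref{lim}, $d\preceq F(p)$, so $F(p)\in O$. Then $F(p_n)\in O$ for large $n$, a
contradiction.
\end{proof}

By Section~\ref{s:prelim}, the Theorem tells us which algebras occur near the
base point in the miniversal deformation of each $d$. Table~\ref{t:jump} agrees
with the jumps found in \cite{fp}. One summary sentence there lists $d_3(1:0:0)$
as a target of $d_3(1:0)$. This is a misprint for $d_3(1:1:0)$, the target found
in the computation that precedes it.

The Theorem also gives the observation of \cite{fp} that the division into
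families is forced. \emph{A sequence converging to $d$ eventually lies in the
stratum of $d$ exactly when no subsequence converges to an algebra to which $d$
jumps.} It suffices to check this on subsequences $F(p_n)$ with $p_n\to p$, for
which $d\preceq F(p)$. If $F$ is not the stratum of $d$, then $d$ jumps to the
limit $F(p)$. If it is, then $F(p)=d$ and every limit is $\preceq d$, while
Table~\ref{t:jump} contains no two algebras that jump to each other. As the
strata are connected, the topology of $\M$ determines them.

\section{The Base of a Particular Miniversal Deformation}\label{s:base}

Section~\ref{s:prelim} presents every miniversal base as a linear section of the
Jacobi equations. When $d=(S_0,D_0)$ has $\tr D_0\ne0$, the six quadrics
\eqref{jac} are enough. In any family through $d$ the form $\tau$ stays nonzero,
so we can make its kernel equal to $U$, and the family then consists of pairs. In
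the vector space of all $(S,D)$ with $S$ symmetric, let $N_0$ be a complement to
the tangent space of the orbit of $d$ under moves. By the submersion argument,
moves carry the family into $d+N_0$. No nonzero element of $N_0$ is a coboundary,
since a first order change of basis taking $d$ to a pair preserves $\ker\tau=U$
and so is an infinitesimal move. Hence \eqref{jac}, restricted to $d+N_0$,
defines a miniversal base.

For example, let $S_0=0$. We can let $N_0$ consist of all symmetric $S$ together
with a complement to $[\mathfrak{gl}_3,D_0]+\C D_0$ in $\mathfrak{gl}_3$. For
$r=2,1,0$ the centralizer of $D_0$ has dimension $3,5,9$, so this complement has
dimension $2,4,8$. To obtain $\dim H^2(d)$, we add the dimension of the kernel of
\[
S\longmapsto D_0S+SD_0^T-(\tr D_0)S
\]
on symmetric matrices. If $D_0$ has eigenvalues $\lambda_1,\lambda_2,\lambda_3$,
this map has eigenvalues $-\lambda_i$ and $\lambda_i-\lambda_j-\lambda_k$, where
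$\{i,j,k\}=\{1,2,3\}$. This accounts for the extra cohomology found in \cite{fp}
over the lines $(\lambda:\mu:0)$ and $(\lambda:\mu:\lambda+\mu)$.

\section{Conclusions}

The shape of the moduli space comes from the single equation \eqref{jac}. When
$S$ has rank three or two, it yields the two rigid algebras. Everywhere else, the
projective coordinates are eigenvalues of a derivation defined up to scale, and
the symmetric groups permute those eigenvalues. The two ranks separate the
algebras lying over a given spectrum, and they also order them. Because the
families are compact, every deformation from one stratum into another is
accounted for by a jump.

\end{document}
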